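\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\epsilon}{\varepsilon}

\title[Semiclassical asymptotics of magnitude]{Semiclassical asymptotics of magnitude in the presence of corners, rough boundaries and cut loci}
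\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gimperlein, Goffeng and Louca obtained a complete asymptotic expansion of the magnitude of a compact manifold with smooth boundary, under an assumption on the distance function called property (MR). We remove this assumption and allow edges and corners: either the ground state energy is $-\infty$ at every scale, or a complete expansion holds. For an arbitrary compact subset of $\R^n$ we determine the remainder after the volume term up to dimensional constants, and prove that the two-term expansion holds if and only if the outer Minkowski content equals the perimeter. Finally, a closed Riemannian manifold has finite ground state energy at some scale only if it is a round sphere. In particular, negative type characterizes round spheres, which answers a question of Kokkendorff.
\end{abstract}

\maketitle

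\section{Introduction}

Leinster's magnitude \cite{leinster} associates with a compact metric space a function of a scale parameter $R$, whose behavior as $R\to\infty$ reflects the geometry of the space. The most general expansion known in this limit is that of Gimperlein, Goffeng and Louca \cite{GGL}. It requires a smooth boundary and an operator bound on the off-diagonal part of the kernel $\e^{-R\rd}$. In this article we remove the second hypothesis and examine how far the first can be relaxed.

Let $(X,\rd)$ be a compact metric space. For a symmetric kernel $K$ and finitely supported signed measures $\alpha,\beta$ on $X$, put
$$K(\alpha,\beta):=\iint K\,\rd\alpha\,\rd\beta,\qquad \cM[K]:=\sup_\alpha\big(2\alpha(X)-K(\alpha,\alpha)\big).$$
With $K_R:=\e^{-R\rd}$, the ground state energy and the magnitude function are
$$\cE(R;X,\rd):=\inf\{K_R(\alpha,\alpha):\alpha(X)=1\},\qquad \cM_X(R):=\cM[K_R].$$
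The space $(X,R\rd)$ is called positive definite if $K_R(\alpha,\alpha)>0$ for $\alpha\neq0$. In that case $\cM_X(R)=1/\cE(R;X,\rd)$ is its magnitude \cite{meckes1}.

Leinster and Willerton \cite{LW} conjectured that for convex $X\subseteq\R^n$ the function $\cM_X$ is a polynomial whose coefficients are multiples of the intrinsic volumes. Barcel\'o and Carbery \cite{BC} disproved this, and showed that the volume gives the coefficient of $R^n$ for every compact set. Gimperlein and Goffeng \cite{GG} found a complete expansion for smooth domains in odd dimensions, and asked for an extension to convex domains of low regularity. The main theorem of \cite{GGL} (Theorem 1.4 and Section 6 there) treats a compact manifold $X$ with smooth boundary and a distance function whose square is regular at the diagonal. If $\chi$ is a cut-off to a small neighborhood of the diagonal and $Q_X(R)$ is the operator with kernel $R^{-1}\chi K_R$, it states that
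\begin{equation}\label{expansion}
\cM[\chi K_R]=R^{-1}\langle Q_X(R)^{-1}1,1\rangle\sim\sum_{k=0}^\infty c_k(X,\rd)R^{n-k}.
\end{equation}
The passage from \eqref{expansion} to $\cM_X$ and $\cE$ in \cite{GGL,GGL2} uses \emph{property (MR)}: the kernel $(1-\chi)K_R$ should define an operator $H^{-(n+1)/2}\to H^{(n+1)/2}$ of norm $O(R^{-\infty})$. By \cite[Section 3]{GGL}, this holds if $\rd^2$ is smooth and for round spheres, and fails for flat square tori and real projective spaces of dimension $n>1$.

\subsection{Main results}
Let $M$ be a smooth $n$-manifold without boundary, $X\subseteq M$ a nonempty compact set, and $\rd$ a distance function on $X$ inducing its topology. We always assume that \emph{$\rd^2$ is regular at the diagonal}. This means that near the diagonal, $\rd^2$ is the restriction of a smooth function $G$ on $M\times M$ which in local coordinates satisfies $G(x,y)=g_x(x-y,x-y)+O(|x-y|^3)$ for a Riemannian metric $g$. We fix a symmetric $\chi\in C_c^\infty(M\times M)$, equal to $1$ near the diagonal of $X$, on whose support $G$ extends $\rd^2$ and is positive off the diagonal. With $\omega_n$ the volume of the unit ball, we set
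$$\mu:=\tfrac{n+1}{2},\qquad \kappa:=n!\,\omega_n .$$
For a measure $\alpha$ on $X$, let $\|\alpha\|$ be its $H^{-\mu}$-norm, defined by a fixed finite atlas near $X$.

The first result shows that the off-diagonal bound need not be assumed. It holds, with an exponential rate, as soon as the minimization problem is meaningful at a single scale.

\begin{thm}\label{thmA}
For any compact $X\subseteq M$, the following are equivalent.
\begin{enumerate}
\item $\cE(R_0;X,\rd)>-\infty$ for some $R_0>0$.
\item For all $\varphi,\varphi'\in C_c^\infty(M)$ with disjoint supports there are $C,c>0$ such that
\begin{equation}\label{offdiag}
|K_R(\varphi\alpha,\varphi'\beta)|\le C\e^{-cR}\|\alpha\|\|\beta\|
\end{equation}
for all $R\geq1$ and all finitely supported measures $\alpha,\beta$ on $X$.
\item $(X,R\rd)$ is positive definite for all sufficiently large $R$.
\end{enumerate}
If they hold, then $\cM_X(R)=\cM[\chi K_R]+O(\e^{-cR})$ for some $c>0$.
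\end{thm}

A \emph{polyhedral cone} is a finite union of subsets of $\R^n$, each defined by finitely many inequalities $\ell\ge0$ with $\ell$ linear. We call $X$ \emph{piecewise smooth} if each of its points is the origin of a chart in which $X$ agrees with a polyhedral cone near $0$. Examples are manifolds with boundary or corners, transversal unions and intersections of smooth domains, and all polyhedra. The dimension of $X$ may vary from point to point.

\begin{thm}\label{thmB}
Let $X$ be piecewise smooth. Then $\cM[\chi K_R]$ has a complete asymptotic expansion $\sum_{k\ge0}c_k(X,\rd)R^{n-k}$ as $R\to\infty$, and the following hold.
\begin{enumerate}
\item Either $\cE(R;X,\rd)=-\infty$ for every $R>0$, or
$$\frac1{\cE(R;X,\rd)}=\cM_X(R)\sim\sum_{k=0}^\infty c_k(X,\rd)R^{n-k}\quad\text{as }R\to\infty.$$
\item $c_0(X,\rd)=\vol_n(X,g)/\kappa$. If $X$ is the closure of its interior, then $c_1(X,\rd)=\mu\vol_{n-1}(\partial X,g)/\kappa$.
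\item If $X\subseteq\R^n$ is a finite union of convex polytopes with the Euclidean distance, then $\cM_X(R)=\sum_{k=0}^nc_k(X,\rd)R^{n-k}+O(\e^{-cR})$ for some $c>0$.
\end{enumerate}
\end{thm}

Thus corners produce neither logarithms nor fractional powers. For a smooth boundary, the $c_k$ are necessarily those of \eqref{expansion}. As in \cite{GGL}, the expansion extends to closed subsectors of $|\arg R|<\pi/(n+1)$, see Proposition \ref{sector}. By item (3), the polynomiality predicted by Leinster and Willerton holds for polytopes up to an exponentially small error.

In Euclidean space we can identify exactly which sets satisfy the first two terms of the expansion. Write $|X|$ for the Lebesgue measure, $\Per(X)\in[0,\infty]$ for De Giorgi's perimeter, and $X_r:=\{x:\dist(x,X)\le r\}$.

\begin{thm}\label{thmC}
Let $X\subseteq\R^n$ be any nonempty compact set, and let $D_X(R):=\kappa\cM_X(R)-|X|R^n$.
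\begin{enumerate}
\item There is a constant $C_n$, depending only on $n$, such that for all $R>0$
$$C_n^{-1}R^n|X_{1/R}\setminus X|\le D_X(R)\le C_nR^n|X_{1/R}\setminus X|.$$
\item $\liminf_{R\to\infty}R^{1-n}D_X(R)\ge\mu\Per(X)$.
\item If $\Per(X)<\infty$, then
\begin{equation}\label{twoterm}
n!\,\omega_n\cM_X(R)=|X|R^n+\tfrac{n+1}{2}\Per(X)R^{n-1}+o(R^{n-1})
\end{equation}
holds if and only if $\lim_{r\to0}r^{-1}|X_r\setminus X|=\Per(X)$.
\end{enumerate}
\end{thm}

The last limit is the outer Minkowski content. It equals the perimeter for convex bodies with interior, by Steiner's formula, and for Lipschitz domains \cite{ACV}. So \eqref{twoterm} holds for all of these, which answers the question of \cite{GG} to second order. When $|X|=0$, item (1) recovers Meckes' identification of magnitude dimension with Minkowski dimension \cite{meckes2}.

It is shown in \cite{GGL2} that magnitude distinguishes balls from other smooth domains. Theorem \ref{thmC} removes the smoothness.

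\begin{cor}\label{corball}
Let $X\subseteq\R^n$ be compact and $B$ a closed ball. If $\cM_X(R)-\cM_B(R)\to0$ as $R\to\infty$, then $X$ is a translate of $B$.
\end{cor}

Our last result decides the alternative in Theorem \ref{thmB}(1) for closed Riemannian manifolds.

\begin{thm}\label{thmD}
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$ with geodesic distance $\rd$. Then $\cE(R;M,\rd)>-\infty$ for some $R>0$ if and only if $M$ is isometric to a round sphere. Consequently, each of the following characterizes the round spheres: property (MR); positive definiteness of $\e^{-R\rd}$ for one $R>0$; negative type.
\end{thm}

Whether negative type characterizes round spheres was asked by Kokkendorff \cite{kokk}, who proved it among symmetric spaces. Closed manifolds of negative type were known to be simply connected \cite{HKM,venet}.

Theorems \ref{thmA}, \ref{thmB}, \ref{thmC} and \ref{thmD} are proved in Sections \ref{secglobal}, \ref{seccorners}, \ref{secrough} and \ref{secgeo}, respectively. The corner contributions to $c_k$ are obtained as convergent integrals, which we do not evaluate. We also leave open the third term for general convex bodies.

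\subsection{Methods and related work}
We use Meckes' weightings and potential functions \cite{meckes2}, and the Sobolev space setting of \cite{GGL}. The Wiener--Hopf parametrix of \cite{GGL} is replaced by an exponential decay estimate which is uniform over all closed sets. It is proved in Section \ref{seclocal} by the conjugation method of Combes and Thomas \cite{CT}. Theorem \ref{thmB}(3) is analogous to the heat content expansion for polygons \cite{BS}, and Theorem \ref{thmC} to the two-term spectral asymptotics for Lipschitz domains \cite{FL}. Our lower bound uses the blow-up method of \cite{FM}, and the condition in Theorem \ref{thmC}(3) also appears in \cite{CLL}. Perturbing point configurations by means of the first variation of distance is an idea from \cite{HKM,venet}. Here it is applied to arbitrary pairs of points and combined with a second blow-up.

\subsection{Notational conventions}
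Functions are real valued, except in Subsection \ref{subsecsector}. We write $\langle v\rangle=(1+|v|^2)^{1/2}$, $B_T=\{|v|<T\}$ and $\R_+=[0,\infty)$. The norm on $H^s=H^s(\R^n)$ is given by $\|f\|_s^2=(2\pi)^{-n}\int\langle\xi\rangle^{2s}|\hat f|^2\rd\xi$. The Fourier transform of $\e^{-R|v|}$ is
\begin{equation}\label{FT}
\kappa R\,(R^2+|\xi|^2)^{-\mu},
\end{equation}
and $H^\mu$ embeds in the H\"older space $C^{1/2}$. For a closed set $Y$ in $\R^n$, or a compact set in $M$, we let $W(Y)$ be the closure in $H^{-\mu}$ of the finitely supported measures on $Y$. It is invariant under multiplication by test functions, and $f\in H^\mu$ annihilates it if and only if $f|_Y=0$. The constants $C,c>0$ may change from line to line.

\section{The magnitude equation on a closed set}\label{seclocal}

In this section we work at the scale $1/R$, where the kernel is a small perturbation of $\e^{-|v-w|}$. All estimates are uniform in the closed set on which the equation is posed.

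\subsection{Kernel estimates}
Fix $\psi\in C_c^\infty((-1,1)^n)$ whose translates $\psi_j$, $j\in\Z^n$, sum to $1$, and put $\square_j:=j+[-2,2]^n$. Recall that $\|u\|_s^2\asymp\sum_j\|\psi_ju\|_s^2$. Let $\cH^s_m$ be the space of distributions with
$$\sup_j\,\langle j\rangle^{-m}\|\psi_ju\|_s<\infty,$$
and let $\cH^s_\infty:=\bigcup_m\cH^s_m$. We identify kernels with operators. The \emph{blocks} of $K$ are the norms $\|\psi_jK\psi_k\|_{H^{-\mu}\to H^\mu}$. If they are at most $a\e^{-c|j-k|}$, then by Schur's test $K$ has norm $O(a)$ as a map $H^{-\mu}\to H^\mu$ and as a map $\cH^{-\mu}_m\to\cH^\mu_m$.

For a positive definite matrix $A$, let $F(A,z):=\exp(-\sqrt{z\cdot Az})$. We write $\partial^aF$ for derivatives in the entries of $A$, and set $N:=3n+2$.

\begin{lem}\label{kernel}
Let $A$ be a smooth function from $\R^{2n}$ to the symmetric matrices, with $\sup|A-I|\le\frac14$ and $\|A\|_{C^N}\le\Lambda$. For $b\in C^\infty(\R^{2n})$, the blocks of the kernel $b(v,w)(\partial^aF)(A(v,w),v-w)$ are at most
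$$C_{n,a,\Lambda}\,\e^{-|j-k|/2}\|b\|_{C^N(\square_j\times\square_k)}.$$
\end{lem}

\begin{proof}
If $|j-k|_\infty\ge3$, the kernel is smooth on $\supp\psi_j\times\supp\psi_k$, and its derivatives of order at most $N$ obey the stated bound. This suffices since $N\ge2\lceil\mu\rceil$.

Otherwise, multiply $b(v,w)(\partial^aF)(A(v,w),z)$ by a cut-off which is supported in $\square_j\times\square_k$ and equals $1$ on $\supp\psi_j\times\supp\psi_k$. Expand the product in a Fourier series in $(v,w)$, with $z$ fixed. The Fourier transform of $F(A,\cdot)$ is $\kappa(\det A)^{-1/2}(1+\xi\cdot A^{-1}\xi)^{-\mu}$, and all its $A$-derivatives are $O(\langle\xi\rangle^{-2\mu})$. Hence the coefficient of index $m\in\Z^{2n}$ is a convolution kernel whose norm $H^{-\mu}\to H^\mu$ is $O(\langle m\rangle^{-N}\|b\|_{C^N(\square_j\times\square_k)})$. Multiplication by each of the two exponentials has norm $O(\langle m\rangle^\mu)$ on $H^{\pm\mu}$. The series converges because $N>2\mu+2n$.
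\end{proof}

\subsection{Solvability and locality}
Put $Z_A(v,w):=F(A(v,w),v-w)$, so that $Z_I=\kappa(1-\Delta)^{-\mu}$. We call $A$ \emph{admissible} if $A(v,w)=A(w,v)$ and $\|A-I\|_{C^N}\le\eta$, where $\eta\le\frac14$ is fixed in the next proposition. Let $\cW(Y)$ consist of those $u\in\cH_\infty^{-\mu}$ with $\psi_ju\in W(Y)$ for all $j$.

\begin{prop}\label{solve}
There are $\eta,\gamma,C>0$, depending only on $n$, such that for admissible $A$
\begin{equation}\label{coercive}
\tfrac\kappa2\|u\|_{-\mu}^2\le Z_A(u,u)\le\tfrac{3\kappa}2\|u\|_{-\mu}^2 .
\end{equation}
Moreover, for each closed $Y\subseteq\R^n$ and $f\in\cH^\mu_\infty$ there is a unique $u=S_{A,Y}f\in\cW(Y)$ with $Z_Au=f$ on $Y$, and
\begin{equation}\label{decay}
\|\psi_jS_{A,Y}f\|_{-\mu}\le C\sum_k\e^{-\gamma|j-k|}\|\psi_kf\|_\mu .
\end{equation}
\end{prop}

\begin{proof}
Let $\Phi(v)=t\langle v-p\rangle$ with $p\in\R^n$ and $|t|\le\gamma\le\frac14$. The kernel of $\e^\Phi Z_A\e^{-\Phi}-Z_I$ is
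$$(\e^{\Phi(v)-\Phi(w)}-1)Z_A(v,w)+\int_0^1(A-I)\cdot(\partial F)(I+r(A-I),v-w)\,\rd r .$$
By Lemma \ref{kernel} its blocks are at most $C(\gamma+\eta)\e^{-|j-k|/8}$. Choose $\gamma$ and $\eta$ so that its norm is at most $\kappa/2$. Taking $t=0$ gives \eqref{coercive}. For general $t$ we apply the Lax--Milgram lemma on $W(Y)$: if $\e^\Phi f\in H^\mu$, there is exactly one $u\in\e^{-\Phi}W(Y)$ with $Z_Au=f$ on $Y$, and $\|\e^\Phi u\|_{-\mu}\le\frac2\kappa\|\e^\Phi f\|_\mu$.

The choice $\Phi=-\gamma\langle v\rangle$ gives uniqueness in $\cW(Y)$. For existence and \eqref{decay}, solve with right hand side $\psi_kf$ and $\Phi=\gamma\langle v-k\rangle$, and sum over $k$.
\end{proof}

We call $u_{A,Y}:=S_{A,Y}1$ the \emph{weighting} of $Y$. By \eqref{decay} it is bounded in $\cH_0^{-\mu}$, uniformly in $A$ and $Y$.

\begin{lem}\label{local}
Let $A$ be admissible and let $Y,Y'$ be closed sets with $Y\cap B_T=Y'\cap B_T$. Put $u=u_{A,Y}$ and $u'=u_{A,Y'}$. With constants depending only on $n$,
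$$\|\psi_j(u-u')\|_{-\mu}\le C\e^{-cT}\quad\text{for }|j|\le T/4,\qquad |Z_A(u-u')(0)|\le C\e^{-cT}.$$
\end{lem}

\begin{proof}
We may assume $T\geq 1$. Take $\zeta\in C_c^\infty(B_T)$ equal to $1$ on $B_{T/2}$, with derivatives bounded independently of $T$. Then $\zeta u'\in\cW(Y)$, and $\zeta(1-Z_Au')$ vanishes on $Y$. By uniqueness,
$$u-\zeta u'=S_{A,Y}f,\qquad f:=(1-\zeta)(1-Z_Au')+Z_A((1-\zeta)u').$$
The function $f$ is bounded in $\cH^\mu_0$, and $\|\psi_kf\|_\mu\le C\e^{-cT}$ for $|k|\le T/3$. So \eqref{decay} gives the first estimate. The second follows from the first and Lemma \ref{kernel}.
\end{proof}

For $A=I$ we write $u_Y:=u_{I,Y}$ and call $h_Y:=Z_Iu_Y$ the \emph{potential} of $Y$. The potentials are uniformly bounded in $\cH_0^\mu$. Together with Lemma \ref{local} for $Y'=\emptyset$, this gives dimensional constants $C_*,c_*$ with
\begin{equation}\label{potential}
|h_Y(v)-h_Y(w)|\le C_*|v-w|^{1/2},\qquad |h_Y(v)|\le C_*\e^{-c_*\dist(v,Y)}.
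\end{equation}
If $Y$ is compact, $u_Y$ maximizes $2\langle u,1\rangle-Z_I(u,u)$ on $W(Y)$, so that $\cM_Y(1)=\langle u_Y,1\rangle=Z_I(u_Y,u_Y)$. By \eqref{FT},
\begin{equation}\label{magh}
\kappa\cM_Y(1)=\int_{\R^n}h_Y=\|h_Y\|_\mu^2 .
\end{equation}

\begin{example}[Half-spaces]\label{half}
Let $H=\{v:v\cdot\nu\le0\}$ with $|\nu|=1$. Translation and mollification show that $W(H)$ contains every element of $H^{-\mu}$ supported in $H$. Put
$$\theta(t):=\big((1+\partial_t)^{-\mu}1_{(-\infty,0]}\big)(t)=\frac1{\Gamma(\mu)}\int_{\max(t,0)}^\infty r^{\mu-1}\e^{-r}\rd r .$$
The function $\theta(v\cdot\nu)$ lies in $\cH^\mu_0$ and equals $1$ on $H$. Further, $(1-\partial_t^2)^\mu\theta=(1-\partial_t)^\mu1_{(-\infty,0]}$ is supported in $t\le0$. By uniqueness, $h_H(v)=\theta(v\cdot\nu)$ and $u_H=\kappa^{-1}(1-\Delta)^\mu h_H$. Note that $\theta$ is strictly decreasing on $\R_+$, and $\int_0^\infty\theta=\mu$.
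\end{example}

\subsection{Charts and dependence on parameters}
Take any chart centered at a point of $X$, and change it linearly so that $g_0=I$. By Taylor's formula, $\rd(x,y)^2=(x-y)\cdot A(x,y)(x-y)$ for $x,y\in X\cap U$, where $U$ is a small ball around $0$ and $A$ is smooth with $A(0,0)=I$. After symmetrizing $A$, cutting off $A-I$ and shrinking $U$, we can assume that
$$A(x,y)=A(y,x),\qquad A-I\in C_c^\infty(\R^{2n}),\qquad \sup|A-I|\le\eta.$$
We call $(U,A)$ a \emph{good chart}. There is an $\epsilon_0\in(0,1)$ such that
$$A_{x,\epsilon}(v,w):=A(x+\epsilon v,x+\epsilon w)$$
is admissible for all $x\in\R^n$ and $|\epsilon|\le\epsilon_0$. On $X\cap U$, the kernel $K_R$ agrees with
$$K^A_R(x,y):=Z_{A_{0,1/R}}(Rx,Ry).$$
Let $\beta^R$ be the push-forward of $\beta$ under $x\mapsto Rx$. For $R\geq 1/\epsilon_0$, \eqref{coercive} and \eqref{FT} give
\begin{equation}\label{scaling}
K^A_R(\beta,\beta)\asymp\|\beta^R\|_{-\mu}^2,\qquad R^{-n}\|\beta\|_{-\mu}^2\le\|\beta^R\|_{-\mu}^2\le R\|\beta\|^2_{-\mu}.
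\end{equation}

\begin{lem}\label{smooth}
For fixed $j$, the map $p=(x,\epsilon)\mapsto\psi_ju_{A_p,Y}\in H^{-\mu}$ is smooth on $\R^n\times[-\epsilon_0,\epsilon_0]$. Each of its derivatives is bounded uniformly in $p$ and $Y$.
\end{lem}

\begin{proof}
Write $Z_p=Z_{A_p}$ and $S_p=S_{A_p,Y}$. A $p$-derivative of order $l$ of the kernel $Z_p$ is a finite sum of kernels as in Lemma \ref{kernel}, with $\|b\|_{C^N(\square_j\times\square_k)}\le C(\langle j\rangle+\langle k\rangle)^l$. It is therefore uniformly bounded as a map $\cH_m^{-\mu}\to\cH^\mu_{m+l}$. By Taylor's formula, $Z_p$ is $C^l$ in the norm of operators $\cH_m^{-\mu}\to\cH^\mu_{m+l+1}$.

By \eqref{decay}, $S_p:\cH^\mu_m\to\cH_m^{-\mu}$ is uniformly bounded for every $m$. By uniqueness, $S_p-S_q=-S_p(Z_p-Z_q)S_q$. This identity shows first that $S_p$ is continuous, and then that it is differentiable with $\partial S_p=-S_p(\partial Z_p)S_p$, in both cases with a finite increase of $m$. Inductively, each derivative of $S_p$ exists with a finite increase of $m$, and is a finite sum of products of factors $S_p$ and $\partial^aZ_p$. Now apply these operators to $1\in\cH^\mu_0$.
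\end{proof}

\section{Global behavior without property (MR)}\label{secglobal}

We now return to a compact set $X\subseteq M$. We first prove the off-diagonal estimate, and then reduce the magnitude to a sum of local terms.

\subsection{From one scale to all large scales}
The kernel $K_R$ is a pointwise power of $K_{R_0}$. The idea is to measure it in a norm which is almost multiplicative, and in which $K_{R_0}$ is locally close to a constant smaller than $1$.

\begin{prop}\label{auto}
If $\cE(R_0;X,\rd)>-\infty$ for some $R_0>0$, then \eqref{offdiag} holds.
\end{prop}

\begin{proof}
Write $K=K_{R_0}$, and choose $E\geq0$ with $\cE(R_0;X,\rd)\ge-E$. Then $K(\alpha,\alpha)+E\alpha(X)^2\ge0$ for all $\alpha$, by homogeneity if $\alpha(X)\ne0$ and by continuity otherwise. The square root of this form is thus a seminorm. By Lemma \ref{kernel}, it is $O(\|\alpha\|)$ for $\alpha$ supported in a fixed compact part of a good chart. By a partition of unity the same is true for all $\alpha$. The Cauchy--Schwarz inequality now gives
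\begin{equation}\label{bounded}
|K(\alpha,\beta)|\le C\|\alpha\|\|\beta\| .
\end{equation}

Fix $x_0\ne y_0$ in $X$, together with charts centered at these points. For small $r>0$, let $U$ and $V$ be the intersections of $X$ with the two coordinate balls of radius $r$. On each of them we use the kernel $k_r(x,x')=\e^{-|x-x'|/r}$ and the norm $|\alpha|_r=k_r(\alpha,\alpha)^{1/2}$. For a kernel $J$ on $U\times V$, put
$$[J]:=\sup_{\alpha,\beta\neq0}\frac{|J(\alpha,\beta)|}{|\alpha|_r|\beta|_r}.$$
Clearly $\sup|J|\le[J]$. Moreover, $[J]\le1$ if and only if the kernel $\left(\begin{smallmatrix}k_r&J\\J^T&k_r\end{smallmatrix}\right)$ on $U\sqcup V$ is positive semidefinite. In that case so are its pointwise powers, by the Schur product theorem. By \eqref{FT} we have $k_r^m(\alpha,\alpha)\le m\,k_r(\alpha,\alpha)$. Hence
\begin{equation}\label{power}
[J^m]\le m[J]^m,\qquad m=1,2,\dots
\end{equation}

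For $\alpha$ on $U$, let $\alpha^0:=\alpha-\alpha(X)\delta_{x_0}$. We claim that, with $C$ independent of $r$,
\begin{equation}\label{small}
|\alpha(X)|\le C|\alpha|_r,\qquad\|\alpha^0\|\le Cr^{1/2}|\alpha|_r .
\end{equation}
Consider first a measure $\alpha$ on the unit ball of $\R^n$. Pairing with test functions shows that its mass is $O(\|\alpha\|_{-\mu})$, and that $|\widehat{\alpha^0}(\xi)|\le C|\xi|\|\alpha\|_{-\mu}$ for $|\xi|\le1$. Therefore $\int|\widehat{\alpha^0}|^2|\xi|^{-n-1}\rd\xi\le C\|\alpha\|^2_{-\mu}$. The left side dominates $\|\alpha^0\|_{-\mu}^2$, and it is multiplied by $r$ when $\alpha$ is dilated by $r$. This proves \eqref{small}. The same estimates hold for $\beta^0:=\beta-\beta(X)\delta_{y_0}$ on $V$.

Let $\lambda:=K(x_0,y_0)\in(0,1)$ and $J:=K/\lambda-1$. Then
$$\lambda J(\alpha,\beta)=K(\alpha^0,\beta^0)+\alpha(X)K(\delta_{x_0},\beta^0)+\beta(X)K(\alpha^0,\delta_{y_0}),$$
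so $[J]\le Cr^{1/2}$ by \eqref{bounded} and \eqref{small}. Fix $r$ so small that $1-2[J]>\lambda$. With $t=R/R_0$ we have $K_R=\lambda^t(1+J)^t$ on $U\times V$. We use the binomial series, \eqref{power}, and the bounds $m\le2^m$ and $|\binom tm|\le\binom{t+m-1}m$, to obtain
\begin{equation}\label{binomial}
[K_R]\le C\lambda^t\sum_{m\ge0}\binom{t+m-1}{m}(2[J])^m=C\lambda^t(1-2[J])^{-t}.
\end{equation}
This decays exponentially in $R$. Since $r$ is fixed, $|\alpha|_r\le C\|\alpha\|$ and $|\beta|_r\le C\|\beta\|$. Finally, finitely many products $U\times V$ cover $(X\cap\supp\varphi)\times(X\cap\supp\varphi')$, and a sufficiently fine partition of unity gives \eqref{offdiag}.
\end{proof}

\subsection{Reduction to charts}
Let $\tilde K_R$ denote either the kernel $\chi K_R$ or, if \eqref{offdiag} holds, the kernel $K_R$. In both cases $\tilde K_R$ satisfies \eqref{offdiag}, because $\chi\e^{-R\sqrt G}$ is smooth away from the diagonal with exponentially small derivatives. We only use good charts so small that $\tilde K_R=K_R$ on them.

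\begin{prop}\label{glue}
For large $R$,
\begin{equation}\label{global}
cR^{-n}\|\alpha\|^2\le\tilde K_R(\alpha,\alpha)\le CR\|\alpha\|^2 .
\end{equation}
Let $(U_i,A^i)$ be finitely many good charts, let $\varphi_i\in C_c^\infty(U_i)$ sum to $1$ on $X$, and let $Y_i\subseteq\R^n$ be closed sets with $Y_i\cap U_i=X\cap U_i$. Then, with $\epsilon=1/R$,
\begin{equation}\label{localization}
\cM[\tilde K_R]=\sum_i\big\langle u_{A^i_{0,\epsilon},RY_i},\varphi_i(\epsilon\,\cdot)\big\rangle+O(\e^{-cR}).
\end{equation}
\end{prop}

\begin{proof}
For \eqref{global} we use the IMS localization formula. Choose finitely many $\phi_i\in C_c^\infty(M)$ with $\sum\phi_i^2=1$ on $X$, such that any two supports which meet lie in a common good chart. Put $q(\alpha):=\sum_iK_R(\phi_i\alpha,\phi_i\alpha)$. By \eqref{scaling}, $q$ satisfies the bounds \eqref{global}. On $X\times X$ we have
$$b(x,y):=\tfrac12\sum_i(\phi_i(x)-\phi_i(y))^2=1-\sum_i\phi_i(x)\phi_i(y),$$
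and therefore
$$\tilde K_R(\alpha,\alpha)-q(\alpha)=\sum_{i,l}(b\tilde K_R)(\phi_i^2\alpha,\phi_l^2\alpha).$$
If $\phi_i$ and $\phi_l$ have disjoint supports, the corresponding term is $O(\e^{-cR})\|\alpha\|^2$ by \eqref{offdiag}. Otherwise we dilate a common chart by $R$. Since $b$ vanishes on the diagonal, the $C^N$-norm of $b(\epsilon v,\epsilon w)\phi_i(\epsilon v)\phi_l(\epsilon w)$ on $\square_j\times\square_k$ is $O(\epsilon\langle j-k\rangle)$. By Lemma \ref{kernel} and \eqref{scaling}, the term is $O(\epsilon)q(\alpha)$. This proves \eqref{global}.

It follows that there is a unique $u\in W(X)$ with $\tilde K_R(u,\beta)=\langle\beta,1\rangle$ for all $\beta\in W(X)$, and that $\cM[\tilde K_R]=\langle u,1\rangle$. We construct an approximation to $u$. Let $z_i$ be the push-forward of $S_{A^i_{0,\epsilon},RY_i}(\varphi_i(\epsilon\,\cdot))$ under $v\mapsto\epsilon v$, so that $K_R^{A^i}z_i=\varphi_i$ on $Y_i$. Take $\zeta_i,\zeta_i'\in C_c^\infty(U_i)$ with $\zeta_i=1$ near $\supp\varphi_i$ and $\zeta_i'=1$ near $\supp\zeta_i$. By \eqref{decay} and \eqref{scaling}, $\|z_i\|_{-\mu}$ grows at most polynomially in $R$, while the norm and the mass of $(1-\zeta_i)z_i$ are $O(\e^{-cR})$. For $\beta\in W(X)$ with $\|\beta\|\le1$ we get, using \eqref{offdiag} in the first step,
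\begin{align*}
\tilde K_R(\zeta_iz_i,\beta)&=K_R^{A^i}(\zeta_iz_i,\zeta_i'\beta)+O(\e^{-cR})\\
&=K_R^{A^i}(z_i,\zeta_i'\beta)+O(\e^{-cR})=\langle\beta,\varphi_i\rangle+O(\e^{-cR}).
\end{align*}
Summing over $i$ and using \eqref{global}, we find $\|u-\sum_i\zeta_iz_i\|=O(\e^{-cR})$. Hence $\langle u,1\rangle=\sum_i\langle z_i,1\rangle+O(\e^{-cR})$. By the symmetry of the kernel, $\langle z_i,1\rangle$ is the $i$-th term of \eqref{localization}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Proposition \ref{auto} shows that (1) implies (2), and \eqref{global} shows that (2) implies (3). Clearly (3) implies (1). The last assertion follows because the sum in \eqref{localization} is the same for both choices of $\tilde K_R$.
\end{proof}

\section{Asymptotic expansions in the presence of corners}\label{seccorners}

It remains to expand the terms of \eqref{localization} when the $Y_i$ are polyhedral cones. This requires no information on the singularities of the weighting at the edges. We only use that a polyhedral cone, far out along a face, is locally invariant under translation along that face.

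\subsection{Separating the contributions of the faces}
Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis of $\R^m$, and write $t_I=(t_i)_{i\in I}$.

\begin{lem}\label{orthant}
Let $f$ be a bounded continuous function from $\R_+^m$ to a Banach space. Assume that $\|f(t+s\mathbf e_i)-f(t)\|\le C\e^{-ct_i}$ for all $i$, $t$ and $s\ge0$. Put $P_if(t):=\lim_{s\to\infty}f(t+s\mathbf e_i)$, and
$$f_I:=\prod_{i\in I}(1-P_i)\prod_{i\notin I}P_i\,f\qquad\text{for }I\subseteq\{1,\dots,m\}.$$
Then $f=\sum_If_I$, the function $f_I$ depends only on $t_I$, and $\|f_I(t_I)\|\le C'\e^{-c'|t_I|}$.
\end{lem}

\begin{proof}
The limits are uniform, so the $P_i$ commute. They do not increase the supremum norm, and $P_if$ is independent of $t_i$. Since $\|(1-P_i)f(t)\|\le C\e^{-ct_i}$, we get $\|f_I(t)\|\le2^mC\e^{-ct_i}$ for every $i\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{The expansion.} Linear maps preserve polyhedral cones, so in \eqref{localization} each $Y_i$ can be taken to be such a cone. Fix one term, with data $A$, $\varphi$ and cone $\cC=R\cC$, and put $m(\epsilon):=\epsilon^n\langle u_{A_{0,\epsilon},\cC},\varphi(\epsilon\,\cdot)\rangle$. We shall show that $m$ extends smoothly to $\epsilon=0$. Taylor's formula then gives the expansion of $\cM[\chi K_R]$, and item (1) follows from Theorem \ref{thmA}.

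Choose an even $\rho\in C_c^\infty(\R^n)$ with $\int\rho=1$, and define
$$f(v;x,\epsilon):=\big\langle u_{A_{x,\epsilon},\,\cC-v},\ \rho\,\varphi(x+\epsilon\,\cdot)\big\rangle .$$
The weighting here is the translate of $u_{A_{x-\epsilon v,\epsilon},\cC}$ by $-v$. Hence $f$ is smooth, and
$$m(\epsilon)=\epsilon^n\int_{\R^n}f(v;\epsilon v,\epsilon)\,\rd v .$$
The function $f$ vanishes for $x$ outside a fixed compact set. By Lemma \ref{smooth}, its derivatives in $(x,\epsilon)$ are bounded uniformly in $v$.

Subdivide $\R^n$ into finitely many simplicial cones, on each of which none of the linear forms $\ell$ defining $\cC$ changes sign. Let one of these cones be parametrized by $v(t)=\sum t_ie_i$, $t\in\R_+^n$. For each $\ell$ and $i$, either $\ell(e_i)=0$, or $\ell(v(t)+se_i)$ has the sign of $\ell(e_i)$ and modulus at least $t_i|\ell(e_i)|$ for all $s\geq0$. Consequently
\begin{equation}\label{agree}
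\cC-v(t)\quad\text{and}\quad\cC-v(t+s\mathbf e_i)\quad\text{agree in }B_{ct_i}.
\end{equation}
By Lemma \ref{local}, $f(v(t+s\mathbf e_i);\cdot)-f(v(t);\cdot)$ is $O(\e^{-ct_i})$ in the supremum norm. By the interpolation inequality $\|\cdot\|_{C^l}^2\le C\|\cdot\|_{C^0}\|\cdot\|_{C^{2l}}$, the same holds in $C^l(\R^n\times[-\epsilon_0,\epsilon_0])$ for every $l$. So Lemma \ref{orthant} applies in each of these spaces.

Substitute $s_i=\epsilon t_i$ for $i\notin I$. The contribution of our simplicial cone to $m(\epsilon)$ becomes
\begin{equation}\label{faces}
|\det(e_1,\dots,e_n)|\sum_I\epsilon^{\#I}\int_{\R_+^I}\int_{\R_+^{I^c}}f_I\Big(t_I;\ \epsilon\sum_{i\in I}t_ie_i+\sum_{i\notin I}s_ie_i,\ \epsilon\Big)\rd s\,\rd t_I .
\end{equation}
The integrands vanish for $s$ outside a fixed bounded set, and all their $\epsilon$-derivatives decay exponentially in $t_I$. Thus \eqref{faces} is smooth on $[0,\epsilon_0]$, as claimed.

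\emph{The first two coefficients.} The function $f_\emptyset$ vanishes unless the simplicial cone lies in $\cC$, in which case it equals $\langle u_{A_{x,\epsilon},\R^n},\rho\,\varphi(x+\epsilon\,\cdot)\rangle$. Reflection in the origin shows that this is even in $\epsilon$. At $\epsilon=0$ the weighting is the constant density $\kappa^{-1}\sqrt{\det A(x,x)}$, where $A(x,x)=g_x$. This gives $c_0$, and shows that only the terms with $\#I=1$, evaluated at $\epsilon=0$, contribute to $c_1$.

Such a term is an integral over a facet of the simplicial cone. It involves only the tangent cone of $\cC$ at the interior points of that facet. If $X$ is the closure of its interior, this tangent cone is $\emptyset$, $\R^n$ or a half-space, and in the first two cases $f_I=0$. Almost every $x\in\partial\cC$ lies in exactly two of the remaining facets, one for each side of $\partial\cC$. Make a linear change of variables so that $g_x=I$, and renormalize $\rho$. With respect to the Riemannian surface measure, the two sides together then contribute the density
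$$\varphi(x)\int_\R\big(\langle u_H,\rho(\cdot-t\nu)\rangle-\kappa^{-1}1_{t<0}\big)\rd t=\frac{\varphi(x)}\kappa\int_\R\big(\theta*\tilde\rho-1_{t<0}\big)\rd t .$$
Here we used Example \ref{half}, and $\tilde\rho(t)$ is the integral of $(1-\Delta)^\mu\rho$ over $\{v\cdot\nu=t\}$. As $\tilde\rho$ is even with integral $1$, the last integral equals $\int_0^\infty\theta=\mu$. This proves item (2).

\emph{Polytopes.} By \eqref{magh}, $\kappa\cM_X(R)=\int h_{RX}$. Let $\square$ be a cube containing $X$ in its interior. By \eqref{potential}, the complement of $R\square$ contributes $O(\e^{-cR})$. Triangulate $\square$ so that none of the affine functions $\ell$ defining $X$ changes sign on a simplex. For a simplex $\Sigma$ with vertices $p_0,\dots,p_n$, put
$$f(t):=h_{|t|_1X}\Big(\sum_it_ip_i\Big),\qquad t\in\R_+^{n+1},\quad |t|_1=\sum_it_i .$$
This function is continuous, since $h_{RX}$ depends continuously on $R>0$; we may modify it on $|t|_1\le1$ to avoid the point $t=0$. To see the continuity, note that $u_{RX}$ is the dilate of the solution of $K_Ru=1$ in $W(X)$, and that by \eqref{FT} the coercive form $K_R$ is norm continuous in $R$.

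Whether $\sum t_ip_i+w$ belongs to $|t|_1X$ is decided by the signs of $\sum t_i\ell(p_i)+\ell(w)-\ell(0)$. The argument for \eqref{agree}, together with Lemma \ref{local}, therefore shows that Lemma \ref{orthant} applies to $f$. The term with $I=\{0,\dots,n\}$ is $O(\e^{-cR})$ on $|t|_1=R$. Hence
$$\int_{R\Sigma}h_{RX}=n!\,|\Sigma|\sum_{\#I\le n}\ \int_{|t_I|_1\le R}f_I(t_I)\frac{(R-|t_I|_1)^{n-\#I}}{(n-\#I)!}\,\rd t_I+O(\e^{-cR}).$$
Extending these integrals to $\R_+^I$ changes them by $O(\e^{-cR})$ and makes them polynomials in $R$. This proves item (3).
\end{proof}

\subsection{Complex values of the parameter}\label{subsecsector}

\begin{prop}\label{sector}
Let $X$ be piecewise smooth, let $\tilde K_R$ be as in Proposition \ref{glue}, and let $0<\vartheta<\pi/(n+1)$. For $|\arg R|\le\vartheta$ and $|R|$ large, there is a unique $u_R$ in the complexification of $W(X)$ with $\tilde K_Ru_R=1$ on $X$. In this sector, $\langle u_R,1\rangle\sim\sum_kc_k(X,\rd)R^{n-k}$.
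\end{prop}

\begin{proof}
Fix $\vartheta'\in(\vartheta,\pi/(n+1))$ and write $R=|R|z$ with $|\arg z|\le\vartheta'$. Lemma \ref{kernel} and its proof hold for $F^z$, with decay rate $\frac12\cos\vartheta'$. The bound \eqref{binomial} becomes $C\lambda^{\operatorname{Re}t}(1-2[J])^{-|t|}$, which still decays exponentially if $r$ is small. The Fourier transform of $z^{\mu-1}\e^{-z|v|}$ is $\kappa z^\mu(z^2+|\xi|^2)^{-\mu}$. Its argument has modulus at most $\mu\vartheta'<\pi/2$, so its real part is at least $c\langle\xi\rangle^{-2\mu}$. After decreasing $\eta$, the proofs of \eqref{coercive} and \eqref{global} therefore show that $\tilde K_R$ is bounded and that
$$\operatorname{Re}\big(z^{\mu-1}\tilde K_R(\alpha,\bar\alpha)\big)\ge c|R|^{-n}\|\alpha\|^2 .$$
Thus $u_R$ exists and is unique, and $\langle u_R,1\rangle$ is holomorphic and $O(|R|^n)$.

The remainder after $k$ terms of the expansion is $O(|R|^n)$ in the sector and $O(R^{n-k})$ on the real axis. Apply the two-constants theorem to the dilates of $\{\frac12<|R|<2,\ 0<\pm\arg R<\vartheta'\}$. It shows that the remainder is $O(|R|^{n-ck})$ for $|\arg R|\le\vartheta$, with $c>0$ independent of $k$. As $k$ is arbitrary, the expansion follows.
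\end{proof}

\section{Arbitrary compact subsets of Euclidean space}\label{secrough}

In this section we prove Theorem \ref{thmC}. We express $D_X$ in two ways. The first is linear in the potential and gives upper bounds. The second has a nonnegative density and gives lower bounds.

\subsection{Two formulas for the remainder}
Let $\cT$ be the vector valued Fourier multiplier with symbol
$$i\xi\,\big((\langle\xi\rangle^{2\mu}-1)/|\xi|^2\big)^{1/2}.$$
This is a smooth classical symbol of order $\mu$, so $\|\psi_j\cT\psi_k\|_{H^\mu\to L^2}=O(\langle j-k\rangle^{-\infty})$. In particular $\cT$ acts on $\cH^\mu_0$. We have $\cT1=0$ and $\cT^*\cT=(1-\Delta)^\mu-1$. Let $Y=RX$. Since $h_Y=1$ on $Y$, Equation \eqref{magh} gives
\begin{equation}\label{twoforms}
D_X(R)=\int_{Y^c}h_Y=\int_{\R^n}E_Y,\qquad E_Y:=|\cT h_Y|^2+1_{Y^c}h_Y^2 .
\end{equation}
Fix $s\in(0,1]$ with $C_*s^{1/2}\le\frac12$. By \eqref{potential}, $h_Y\ge\frac12$ on $Y_s$, so
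\begin{equation}\label{quarter}
E_Y\ge\tfrac14\,1_{Y_s\setminus Y}.
\end{equation}
We shall use two standard facts about compact sets:
\begin{equation}\label{kneser}
|X_{\lambda r}\setminus X|\le\lambda^n|X_r\setminus X|\quad\text{for }\lambda\ge1,\qquad\liminf_{r\to0}\frac{|X_r\setminus X|}r\ge\Per(X).
\end{equation}
The first is Kneser's inequality \cite{kneser}. The second is the lower semicontinuity of total variation, applied to $(1-\dist(\cdot,X)/r)_+$.

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
By \eqref{twoforms}, \eqref{quarter}, \eqref{potential} and \eqref{kneser},
\[\frac{s^n}4|Y_1\setminus Y|\le\frac14|Y_s\setminus Y|\le D_X(R)\le C_*\int_0^\infty c_*\e^{-c_*t}|Y_t\setminus Y|\,\rd t\le C|Y_1\setminus Y|.\qedhere\]
\end{proof}

By \eqref{kneser}, this also proves item (2) if $\Per(X)=\infty$. From now on we assume that $P:=\Per(X)$ is finite.

\subsection{Blow-up at the reduced boundary}
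Let $\sigma$ be $(n-1)$-dimensional Hausdorff measure on the reduced boundary $\partial^*X$, let $\nu$ be the outer normal, and put $H_y:=\{v:v\cdot\nu(y)\le0\}$. We use De Giorgi's structure theorem \cite[Chapter 15]{maggi}. It states that $\sigma$ has mass $P$, that the indicator functions of $R(X-y)$ converge to that of $H_y$ in $L^1_{\rm loc}$ for every $y\in\partial^*X$, and that, up to a null set, $\partial^*X$ is a countable union of compact subsets of $C^1$-hypersurfaces with normal $\nu$.

Hence there are compact sets $\Sigma\subseteq\partial^*X$, with $\sigma(\Sigma)$ arbitrarily close to $P$, of the following form. The set $\Sigma$ is a finite disjoint union of compact pieces. Each piece lies in a $C^1$-graph over a hyperplane $e^\perp$, where $|e|=1$ and $e\cdot\nu\ge\frac12$ on the piece. We write $e(y)$ for the vector belonging to the piece that contains $y$.

Fix $L\ge8$. For large $R$, the map $(y,t)\mapsto Ry+te(y)$ is injective on $\Sigma\times[-L,L]$, and its Jacobian is $R^{n-1}e\cdot\nu$. Let $\rho\geq0$ be a smooth function of integral $1$ which is positive exactly on $B_{1/4}$, and put
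$$\Theta_y(v):=e(y)\cdot\nu(y)\int_{-L}^LL^{-n}\rho\Big(\frac{v-te(y)}L\Big)\rd t .$$
We apply the area formula to the translates of a Borel function $f\ge0$ and average. For large $R$ this gives
\begin{equation}\label{tube}
\int_\Sigma\int_{\R^n}\Theta_y(v)f(Ry+v)\,\rd v\,\rd\sigma(y)\le R^{1-n}\int_{\R^n}f .
\end{equation}
With constants depending only on $n$, the function $\Theta=\Theta_y\geq0$ has the following properties:
\begin{enumerate}
\item[(a)] $\supp\Theta\subseteq B_{2L}$, $|\partial^a\Theta|\le C_aL^{1-n-|a|}$, and $\Theta\ge cL^{1-n}$ on $B_{L/8}$;
\item[(b)] the integral of $\Theta$ over $\{v\cdot\nu(y)=t\}$ is at most $1$, and equals $1$ for $|t|\le L/4$.
\end{enumerate}

The next lemma says that the half-space has the least energy, and that any surplus of parallel volume costs a proportional amount of energy.

\begin{lem}\label{cell}
For each $\delta\in(0,1)$ there is an $a_\delta\in(0,\frac14]$, depending only on $\delta$ and $n$, with the following property. Let $\Theta=\Theta_y$ and $H=H_y$, and let $Y^k$ be compact sets with $1_{Y^k}\to1_H$ in $L^1_{\rm loc}$. Then for $0\le a\le a_\delta$,
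$$\liminf_{k\to\infty}\int\Theta\,\big(E_{Y^k}-a1_{Y^k_s\setminus Y^k}\big)\ge\mu-a(s+\delta)-C/L,$$
where $C$ depends only on $n$.
\end{lem}

\begin{proof}
The potentials are uniformly bounded in $\cH_0^\mu$. After passing to subsequences, we can assume that $h_{Y^k}\to h\in\cH^\mu_0$, locally uniformly and weakly in $H^\mu_{\rm loc}$. Then $\cT h_{Y^k}\to\cT h$ weakly in $L^2_{\rm loc}$, and $h$ satisfies the H\"older bound in \eqref{potential}. The closed set $V:=\{h=1\}$ contains $H$, and it contains all accumulation points of sequences $v_k\in Y^k$. Hence the lower limit is at least
\begin{equation}\label{limit}
\int\Theta\,\big(|\cT h|^2+1_{H^c}h^2\big)-a\int\Theta\,1_{V_s\setminus H}.
\end{equation}

We begin with the first integral. The function $f:=h-1$ vanishes on $H$, so
$$\int\cT h_H\cdot\cT(\Theta f)=\kappa\langle u_H,\Theta f\rangle-\int h_H\Theta f=-\int_{H^c}\Theta h_Hf .$$
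The kernel of $[\cT,\Theta]$ is that of $\cT$ multiplied by $\Theta(w)-\Theta(v)$. On $\square_j\times\square_l$ this factor has $C^N$-norm $O(L^{-n}\langle j-l\rangle)$, and it vanishes unless one of the two cubes meets $B_{2L}$. Expanding it in a Fourier series, as in Lemma \ref{kernel}, we get
$$\|\psi_j[\cT,\Theta]f\|_{L^2}\le C_mL^{-n}\langle\dist(j,B_{2L})\rangle^{-m}\quad\text{for all }m.$$
By Example \ref{half}, $\|\cT h_H\|_{L^2(\square_j)}=O(\langle j\cdot\nu\rangle^{-\infty})$. Summing over $j$, we find $\int\cT h_H\cdot[\cT,\Theta]f=O(1/L)$. Since $\cT f=\cT h$, it follows from (b) that
$$b(h):=\int\Theta\,\big(\cT h_H\cdot\cT h+1_{H^c}h_Hh\big)=\int_{H^c}\Theta h_H+O(1/L)=\mu+O(1/L).$$
The same computation applies with $h_H$ in place of $h$. Put $\Xi:=\int\Theta(h-h_H)^2$. Expanding the squares around $h_H$, we obtain
\begin{equation}\label{energy}
\int\Theta\,\big(|\cT h|^2+1_{H^c}h^2\big)\ge2b(h)-b(h_H)+\Xi\ge\mu-C/L+\Xi .
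\end{equation}

For the second integral in \eqref{limit}, fix $t_0\geq2$ with $\theta(t_0)\le\frac14$. We split $V_s\setminus H$ according to the value of $t=v\cdot\nu$. The part with $t\le s+\delta$ contributes at most $s+\delta$, by (b). On the part with $t\ge t_0$ we have $h-h_H\ge\frac14$, so it contributes at most $16\,\Xi$.

If $v\in V_s$ and $s+\delta<t<t_0$, there is a $p\in V$ with $|p-v|\le s$ and $p\cdot\nu\ge\delta$. Then $(h-h_H)(p)\ge1-\theta(\delta)>0$, and H\"older continuity gives $\int_{v+B_2}(h-h_H)^2\ge c_\delta>0$. This part therefore contributes at most
$$c_\delta^{-1}\int_{0<v\cdot\nu<t_0}\int_{|w-v|<2}\Theta(v)(h-h_H)^2(w)\,\rd w\,\rd v\le C_\delta(\Xi+1/L).$$
In the last step we replaced $\Theta(v)$ by $\Theta(w)$, which makes an error $O(L^{-n})$ on a set of volume $O(L^{n-1})$. Altogether, $\int\Theta\,1_{V_s\setminus H}\le s+\delta+C_\delta'(\Xi+1/L)$. By \eqref{energy}, we can take $a_\delta=\min(\frac14,1/C'_\delta)$.
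\end{proof}

\subsection{The two-term expansion}

\begin{proof}[Proof of Theorem \ref{thmC}(2) and (3)]
For $0\le a\le a_\delta$, the function $E_{RX}-a1_{(RX)_s\setminus RX}$ is nonnegative by \eqref{quarter}. Insert it in \eqref{tube}, and apply Fatou's lemma and Lemma \ref{cell}. Letting $L\to\infty$ and $\sigma(\Sigma)\to P$, we get
\begin{equation}\label{master}
\liminf_{R\to\infty}\big(R^{1-n}D_X(R)-aR\,|X_{s/R}\setminus X|\big)\ge\big(\mu-a(s+\delta)\big)P .
\end{equation}
The case $a=0$ is item (2). If \eqref{twoterm} holds, the case $a=a_\delta$ gives $\limsup_{r\to0}r^{-1}|X_r\setminus X|\le(1+\delta/s)P$. Since $\delta$ is arbitrary, \eqref{kneser} shows that $r^{-1}|X_r\setminus X|\to P$.

Conversely, assume that $r^{-1}|X_r\setminus X|\to P$. Write $Y^{R,y}:=R(X-y)$. We first show that, for most $y$, these sets accumulate only in $H_y$. Every point of $H_y$ is a limit of points of $Y^{R,y}$, so by (b)
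$$\int\Theta_y1_{Y^{R,y}_1\setminus Y^{R,y}}=1+\int\Theta_y1_{Y_1^{R,y}\setminus(H_y)_1}+o(1)\quad\text{as }R\to\infty,$$
with an error that is bounded in $y$. Now \eqref{tube} for $f=1_{(RX)_1\setminus RX}$ gives
$$\limsup_{R\to\infty}\int_\Sigma\int\Theta_y1_{Y_1^{R,y}\setminus(H_y)_1}\,\rd v\,\rd\sigma(y)\le P-\sigma(\Sigma).$$
We use the lower bound in (a) and let $\sigma(\Sigma)\to P$. This shows that $|B_{L/8}\cap Y_1^{R,y}\setminus(H_y)_1|\to0$ in $L^1(\sigma)$, for every $L$. Any sequence $R\to\infty$ thus has a subsequence along which, for almost every $y$, these volumes tend to $0$ for all $L$. For such $y$, the sets $Y^{R,y}$ accumulate only in $H_y$, because a unit ball centered outside $H_y$ has positive volume outside $(H_y)_1$.

Fix such a $y$. Along the subsequence, $\dist(\cdot,Y^{R,y})\to\dist(\cdot,H_y)$ locally uniformly. Any local weak limit of the weightings $u_{Y^{R,y}}$ lies in $\cH_0^{-\mu}$, is supported in $H_y$, and has potential $1$ on $H_y$. By Example \ref{half} and uniqueness, it equals $u_{H_y}$. Hence $h_{Y^{R,y}}\to h_{H_y}$ locally uniformly.

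We now apply \eqref{tube} and Fatou's lemma to
$$f_R:=\big(C_*\e^{-c_*\dist(\cdot,RX)}-h_{RX}\big)1_{(RX)^c},$$
which is nonnegative by \eqref{potential}. Letting $L\to\infty$ and $\sigma(\Sigma)\to P$, we find that along the subsequence
$$\liminf R^{1-n}\int f_R\ge P\int_0^\infty\big(C_*\e^{-c_*t}-\theta(t)\big)\rd t=P\Big(\frac{C_*}{c_*}-\mu\Big).$$
On the other hand, our assumption, \eqref{kneser} and dominated convergence give
$$R^{1-n}\int_{(RX)^c}\e^{-c_*\dist(\cdot,RX)}=\int_0^\infty c_*\e^{-c_*t}R\,|X_{t/R}\setminus X|\,\rd t\longrightarrow\frac P{c_*}.$$
By \eqref{twoforms}, $\limsup R^{1-n}D_X(R)\le\mu P$ along the subsequence. The original sequence was arbitrary, so together with item (2) this proves \eqref{twoterm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corball}]
Theorem \ref{thmC} gives $|X|=|B|$ and $\Per(X)\le\Per(B)$. By the equality case of the isoperimetric inequality, $X$ differs from a translate $B'$ of $B$ by a null set. As $X$ is closed, $B'\subseteq X$. Suppose that $p\in X\setminus B'$. Testing the supremum that defines $\cM_{RX}(1)$ with $u_{RB'}+t\delta_{Rp}$ and optimizing in $t$, we get
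$$\cM_X(R)\ge\cM_{B}(R)+\big(1-h_{RB'}(Rp)\big)^2 .$$
The last term tends to $1$ by \eqref{potential}, which is a contradiction.
\end{proof}

\section{Geodesic distances}\label{secgeo}

We finally examine which cut loci are compatible with a finite ground state energy. The argument does not use the preceding sections, and needs no regularity of the cut locus.

\begin{prop}\label{cut}
Let $M$ be a complete connected Riemannian manifold of dimension $n\geq2$ with geodesic distance $\rd$. Let $X\subseteq M$ be compact, with $\cE(R;X,\rd)>-\infty$ for some $R>0$, and let $x\ne y$ be interior points of $X$. Then either there is exactly one minimizing geodesic from $x$ to $y$, or every unit vector at $x$ is the initial velocity of one.
\end{prop}

\begin{proof}
Let $\Gamma\subseteq T_xM\times T_yM$ be the compact set of pairs $(a,b)$, where $a$ is the initial velocity of a unit speed minimizing geodesic from $x$ to $y$, and $b$ is that of the reversed geodesic. Each of $a$ and $b$ determines the other. By the first variation formula, as $t\downarrow0$,
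\begin{equation}\label{firstvar}
\rd(\exp_xtv,\exp_ytw)=\rd(x,y)-t\,p(v,w)+o(t),\qquad p(v,w):=\max_{(a,b)\in\Gamma}(a\cdot v+b\cdot w).
\end{equation}
Let $\alpha$ and $\beta$ be finitely supported measures of mass zero on $T_xM$ and $T_yM$. Let $\alpha_t$ and $\beta_t$ be their images under $\exp_x(t\,\cdot)$ and $\exp_y(t\,\cdot)$, and put $I(\alpha):=-\iint|v-v'|\,\rd\alpha\,\rd\alpha$. Then
$$K_R(\alpha_t,\alpha_t)=tR\,I(\alpha)+o(t),\qquad K_R(\alpha_t,\beta_t)=tR\,\e^{-R\rd(x,y)}p(\alpha,\beta)+o(t),$$
and similarly for $K_R(\beta_t,\beta_t)$. Since $\cE(R;X,\rd)>-\infty$, the form $K_R$ is nonnegative on measures of mass zero. The Cauchy--Schwarz inequality gives, with $C=\e^{2R\rd(x,y)}$,
\begin{equation}\label{CS}
p(\alpha,\beta)^2\le C\,I(\alpha)I(\beta).
\end{equation}

Suppose that the projection $\Gamma_x$ of $\Gamma$ to $T_xM$ has at least two points but is not the whole unit sphere. Let $e$ minimize $p(\cdot,0)$ on the unit sphere, so that $-1<p(e,0)<1$. Then
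$$\Gamma':=\{(a,b)\in\Gamma:a\cdot e=p(e,0)\}$$
has at least two points. Indeed, if $\Gamma'=\{(a,b)\}$, then $p(\cdot,0)$ is differentiable at $e$ with gradient $a$. Minimality forces $a=\pm e$, whence $p(e,0)=\pm1$, which is impossible.

Define $p'$ like $p$, with $\Gamma'$ in place of $\Gamma$. By compactness, $p(v+Te,w)-Tp(e,0)\to p'(v,w)$ as $T\to\infty$. For an integer $m\geq1$, let $\alpha_{m,T}$ be the average of the translates of $\alpha$ by $Te,2Te,\dots,mTe$. We have $|z+Te|=T+z\cdot e+O(1/T)$, and $\alpha$ has mass zero. Hence, as $T\to\infty$,
$$p(\alpha_{m,T},\beta)\to p'(\alpha,\beta),\qquad I(\alpha_{m,T})\to I(\alpha)/m .$$
Apply \eqref{CS} to $\alpha_{m,T}$, and let first $T$ and then $m$ tend to infinity. We obtain $p'(\alpha,\beta)=0$. For $\alpha=\delta_v-\delta_0$ and $\beta=\delta_w-\delta_0$, this reads
$$p'(v,w)=p'(v,0)+p'(0,w).$$
If $(a_1,b_1)$ and $(a_2,b_2)$ are distinct points of $\Gamma'$, it follows that $p'(a_1,b_2)=2$. Therefore $(a_1,b_2)\in\Gamma'$. But $a_1$ determines $b_1$, and $b_1\ne b_2$. This is a contradiction.
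\end{proof}

We combine this with the wiedersehen theorem of Green, Berger, Kazdan, Weinstein and Yang, see \cite[Appendices D and E]{besse} and \cite{yang}. It states that a closed connected Riemannian manifold of dimension at least $2$ is a round sphere if, for some $l>0$, the cut locus of every point is a single point at distance $l$.

\begin{proof}[Proof of Theorem \ref{thmD}]
Assume that $\cE(R;M,\rd)>-\infty$. Given $x\in M$, let $x'$ be a point at maximal distance $l(x)$ from $x$. There is more than one minimizing geodesic from $x$ to $x'$, since otherwise \eqref{firstvar} would produce points farther from $x$. By Proposition \ref{cut}, every unit speed geodesic from $x$ reaches $x'$ at time $l(x)$. Hence the cut locus of $x$ is $\{x'\}$, and $\rd(x,z)+\rd(z,x')=l(x)$ for all $z\in M$. For $x,y\in M$ this gives
$$2l(x)=\rd(x,y)+\rd(y,x')+\rd(x,y')+\rd(y',x')=2l(y).$$
So $l$ is constant, and $M$ is a round sphere by the wiedersehen theorem.

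Conversely, round spheres have negative type, and negative type is equivalent to positive definiteness at all scales \cite[Section 3]{meckes1}. Round spheres also have property (MR), and property (MR) implies positive definiteness at large scales \cite[Section 3]{GGL}. Since positive definiteness implies $\cE\geq0$, all the stated equivalences follow.
\end{proof}

\begin{remark}
Proposition \ref{cut} also applies to domains. In $S^k\times\R^l$ with $k,l\ge1$, the points $(p,q)$ and $(-p,q)$ are joined by several minimizing geodesics, but not in every direction. A compact domain with such a pair in its interior has $\cE=-\infty$ at every scale. Such domains must therefore be excluded from the example in Section 2 of the arXiv version of \cite{GGL2}, where property (MR) is asserted for $S^k\times\R^l$.
\end{remark}

\end{document}
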